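# A Gauss–Bonnet formula for Hermitian manifolds of constant holomorphic sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the volume of a compact Hermitian manifold of constant nonzero Chern holomorphic sectional curvature is determined by that constant and one Chern number. The formula holds in every dimension, with no assumption on the torsion. We apply it to the conjecture that such metrics are Kähler, which is open for positive curvature in dimension at least four. We prove the conjecture for all locally homogeneous metrics. We prove its positive case for all conformally balanced metrics on compact homogeneous complex manifolds, including $\mathbb{CP}^n$. We also exclude every Hermitian metric of constant positive holomorphic sectional curvature on several large classes of manifolds.

## 1. Introduction

Let $(M,g)$ be a connected Hermitian manifold of complex dimension $n\ge2$, with fundamental form $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$. Let $R$ be its Chern curvature and $H(v)=R(v,\bar v,v,\bar v)/|v|^4$ its holomorphic sectional curvature.

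**Conjecture.** If $M$ is compact and $H\equiv c$, then $g$ is Kähler when $c\neq0$ and Chern flat when $c=0$.

### Previous results

The case $n=2$ is due to Balas–Gauduchon [BG] and Apostolov–Davidov–Muškarov [ADM]. The case $n=3$ is due to Qin–Tian [QT1] for $c\ne0$ and to Chen–Zheng [CZ2] for $c=0$. Qin and Tian also proved the case $c<0$ in all dimensions [QT2], and disproved the case $c=0$ for $n\ge7$ [QT1].

For $c>0$ and $n\ge4$, the known results impose special structure on the metric. They include:

- locally conformally Kähler metrics [HW];
- metrics with Chern-parallel torsion [CZ1] or Bismut-parallel torsion [Wa, WZ];
- balanced fourfolds, and metrics satisfying certain rank bounds on the derivative of the torsion [QT1];
- invariant metrics on nilmanifolds [LZ] and on some solvmanifolds [CZ3, GG].

Even the case of general left-invariant structures on compact quotients of Lie groups is listed as open in [CZ3]. The general restrictions on $M$ known to me, such as Kodaira dimension $-\infty$ [Ya], use only the sign of $H$.

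The difficulty is that $H$ determines only one part of $R$. In [CZ1], the starting point of this paper, parallel torsion is used to recover the rest. We instead find a characteristic form from which the rest cancels.

### New results

Write $TM$ for the holomorphic tangent bundle, and define the Segre classes by $\sum s_k=c(T^*M)^{-1}$. Thus
$$s_1=c_1,\qquad s_2=c_1^2-c_2,\qquad s_3=c_1^3-2c_1c_2+c_3 .$$
For compact $M$, put $s_n(M)=\int_Ms_n\in\mathbb Z$.

**Theorem A.** *Let $(M,g)$ be a compact Hermitian manifold whose holomorphic sectional curvature is pointwise constant, so that $H$ is a function on $M$. Then*
$$s_n(M)=\binom{2n}{n}\int_M\Big(\frac{H\,\omega}{4\pi}\Big)^{n}.$$

In particular, if $H\equiv c\neq0$, the volume is given by the same formula as for a Kähler space form. The next theorem also applies to arbitrary Hermitian metrics.

**Theorem B.** *Suppose that a compact complex manifold $M$ carries a Hermitian metric with $H\equiv c\ne0$. Then:*

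1. *$c^n s_n(M)>0$;*
2. *$TM$ is not a direct sum of two nonzero holomorphic subbundles;*
3. *if $M$ is biholomorphic to a Hermitian symmetric space of compact type, then $M\cong\mathbb{CP}^n$.*

**Corollary.** *None of the following compact complex manifolds carries a Hermitian metric of constant positive holomorphic sectional curvature:*

- *(a) products of two manifolds of positive dimension;*
- *(b) Hermitian symmetric spaces of compact type and rank at least two;*
- *(c) smooth hypersurfaces of degree at least two in $\mathbb{CP}^{n+1}$;*
- *(d) manifolds with a nowhere vanishing holomorphic vector field;*
- *(e) quotients $\Gamma\backslash G$ of a real Lie group with a left-invariant complex structure by a discrete subgroup;*
- *(f) homogeneous complex manifolds that are not flag manifolds;*
- *(g) manifolds deformation equivalent to one in (d), (e) or (f).*

Here a flag manifold is a rational homogeneous projective manifold. A metric is *conformally balanced* if $d(e^{-u}\omega^{n-1})=0$ for some real function $u$. For a line bundle $L$, put $\operatorname{vol}(L)=\limsup_k n!\,h^0(L^k)/k^n$.

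**Theorem C.** *Let $(M,g)$ be compact and conformally balanced, with $H\equiv c>0$.*

1. *We have*
$$\operatorname{vol}(K_M^{-1})\le (n+1)^n\binom{2n}{n}^{-1}s_n(M).$$
*Equality holds if and only if $(M,g)$ is $\mathbb{CP}^n$ with a Fubini–Study metric.*
2. *If $M$ is homogeneous as a complex manifold, then $(M,g)$ is $\mathbb{CP}^n$ with a Fubini–Study metric. No invariance of $g$ is assumed.*

We call $(M,g)$ *locally homogeneous* if the holomorphic isometries of its universal cover act transitively.

**Theorem D.** *Every compact locally homogeneous Hermitian manifold with $H\equiv c\neq0$ is Kähler.*

The case $c<0$ of Theorem D also follows from [QT2], which we do not use.

These theorems do not settle the case $c>0$ in full. For instance, they leave open metrics on $\mathbb{CP}^n$, $n\geq 4$, that are not conformally balanced. Section 7 gives two examples that show the limits of the method.

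## 2. The symmetrized Chern connection

Hermitian products are linear in the first variable. In holomorphic coordinates the Chern connection, its torsion and its curvature are
$$\Gamma^l_{ik}=g^{l\bar q}\partial_ig_{k\bar q},\qquad \tau^l_{ik}=\Gamma^l_{ik}-\Gamma^l_{ki},\qquad R_{i\bar jk}{}^l=-\partial_{\bar j}\Gamma^l_{ik}.$$
The form $\eta=\tau^k_{ik}\,dz^i$ satisfies $\partial\omega^{n-1}=\eta\wedge\omega^{n-1}$.

Let $D$ be the connection on $TM$ with $(0,1)$-part $\bar\partial$ and Christoffel symbols
$$\widehat\Gamma^l_{ik}=\tfrac12(\Gamma^l_{ik}+\Gamma^l_{ki})=\Gamma^l_{ik}-\tfrac12\tau^l_{ik}.$$
It need not preserve $g$. Its curvature has no $(0,2)$-part, so it can be written $\Omega=\Omega^{2,0}+\Omega^{1,1}$, where
$$(\Omega^{1,1})^l_k=A_{i\bar jk}{}^l\,dz^i\wedge d\bar z^j,\qquad A_{i\bar jk}{}^l=-\partial_{\bar j}\widehat\Gamma^l_{ik}=\tfrac12\big(R_{i\bar jk}{}^l+R_{k\bar ji}{}^l\big).$$
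Lower the last index. The tensor $A(x,\bar y,z,\bar w)$ is symmetric in $x,z$, and $A(v,\bar v,v,\bar v)=R(v,\bar v,v,\bar v)$. If $H=c$ in all directions at a point, polarization gives
$$A(x,\bar w,z,\bar w)=c\,\langle x,w\rangle\langle z,w\rangle. \tag{1}$$

Fix a point and a unitary basis $e_1,\dots,e_n$. Let $\mathbb E$ denote integration over $v\in\mathbb C^n$ against the Gaussian density $\pi^{-n}e^{-|v|^2}$. Define the matrix
$$N(v)_{ij}=A(e_i,\bar e_j,v,\bar v).$$
The next lemma is the usual description of Segre forms as fibre averages (compare [Di]), applied to $D$.

**Lemma 1.** *For any Hermitian metric, the Chern–Weil representative of $s_n$ defined by $D$ is*
$$s_n(D)=\frac1{n!}\,\mathbb E[\det N(v)]\,\Big(\frac{\omega}{2\pi}\Big)^n .$$

*Proof.* For a matrix $B$, let $h_n(B)$ be the coefficient of $t^n$ in $\det(I-tB)^{-1}$. Then $s_n(D)=h_n(\frac{\sqrt{-1}}{2\pi}\Omega)$. A term containing $\Omega^{2,0}$ has holomorphic degree greater than $n$ and vanishes. So we may replace $\Omega$ by $\Omega^{1,1}$.

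For small $t$ we have $\mathbb E\,e^{t\langle Bv,v\rangle}=\det(I-tB)^{-1}$. Hence $n!\,h_n(B)=\mathbb E\langle Bv,v\rangle^n$. This polynomial identity remains valid when the entries of $B$ are $2$-forms. Finally,
$$\langle\sqrt{-1}\,\Omega^{1,1}v,v\rangle^n=\det N(v)\,\omega^n. \qquad\square$$

## 3. Proof of Theorem A

The function $\det N(v)$ depends on the part of $A$ that $H$ does not determine. Its average does not.

**Lemma 2.** *Let $A(x,\bar y,z,\bar w)$ be any tensor on $\mathbb C^n$ that is symmetric in $x,z$ and satisfies $A(v,\bar v,v,\bar v)=c|v|^4$. Then*
$$\frac1{n!}\,\mathbb E[\det N(v)]=\binom{2n}{n}\Big(\frac c2\Big)^n .$$

*Proof.* Put
$$A^0(x,\bar y,z,\bar w)=\tfrac12\big(\langle x,y\rangle\langle z,w\rangle+\langle x,w\rangle\langle z,y\rangle\big).$$
It suffices to treat $c\ne0$, since the case $c=0$ follows by applying the result to $A+\varepsilon A^0$ and letting $\varepsilon\to0$.

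Every tensor on the path $A_t=cA^0+t(A-cA^0)$ satisfies the hypotheses with the same $c$. Let $N$ now denote the matrix associated with $A_t$, and put
$$F_j(v)=\tfrac12A_t(v,\bar e_j,v,\bar v).$$
Write $\partial_i=\partial/\partial v_i$, and use a dot for $d/dt$. The symmetry of $A_t$ and the curvature hypothesis give, respectively,
$$N_{ij}=\partial_iF_j,\qquad \sum_j\bar v_jF_j=\frac c2|v|^4 .$$
Differentiating the second identity in $v_i$ and in $t$ gives
$$\sum_jN_{ij}\bar v_j=c|v|^2\bar v_i,\qquad \sum_j\bar v_j\dot F_j=0. \tag{2}$$

Let $C_{ij}$ be the cofactor of $N_{ij}$. Since $N$ is a Jacobian matrix, with $\bar v$ as a parameter, Piola's identity $\sum_i\partial_iC_{ij}=0$ holds. Therefore
$$\frac d{dt}\det N=\sum_{i,j}C_{ij}\,\partial_i\dot F_j=\sum_{i,j}\partial_i(C_{ij}\dot F_j).$$
Gaussian integration by parts says that $\mathbb E[\partial_if]=\mathbb E[\bar v_if]$ for every polynomial $f$ in $v,\bar v$. Thus
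$$\frac d{dt}\,\mathbb E[\det N]=\mathbb E\Big[\sum_{i,j}\bar v_iC_{ij}\dot F_j\Big]. \tag{3}$$
By (2) and the cofactor identity $\sum_iC_{ij}N_{ik}=\delta_{jk}\det N$,
$$c|v|^2\sum_{i,j}\bar v_iC_{ij}\dot F_j=\sum_{i,j,k}C_{ij}N_{ik}\bar v_k\dot F_j=\det N\sum_j\bar v_j\dot F_j=0 .$$
So the integrand in (3) vanishes, and $\mathbb E[\det N]$ is independent of $t$.

At $t=0$ we have $N_{ij}=\frac c2(|v|^2\delta_{ij}+\bar v_iv_j)$, so $\det N=2(c/2)^n|v|^{2n}$. The lemma follows from $\mathbb E|v|^{2n}=(2n-1)!/(n-1)!$. $\square$

The mechanism is the one behind the Cauchy–Fantappiè–Leray formula, in which the integral does not depend on the choice of Leray section. Here $2F/c$ plays the role of that section on the unit sphere.

Lemmas 1 and 2 give the pointwise identity
$$s_n(D)=\binom{2n}{n}\Big(\frac{H\omega}{4\pi}\Big)^n .$$
Integrating over $M$ proves Theorem A. $\square$

## 4. Proof of Theorem B and its corollary

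Part 1 is immediate from Theorem A.

For the other parts, regard $A$ as a $(0,1)$-form
$$a=-\bar\partial\widehat\Gamma\quad\text{with values in } S^2T^*M\otimes TM .$$
It is $\bar\partial$-closed. Its Dolbeault class is independent of the metric, because the difference of two connections is a tensor. This is the Atiyah class, whose symmetry is used in the same form by Kapranov [Ka]. Consequently:

$(*)$ *For a holomorphic bundle map $\Psi:(S^2T^*M\otimes TM)^{\otimes n}\to W$, the class of $\Psi(a\wedge\dots\wedge a)$ in $H^n(M,W)$ depends only on $[a]$.*

### Proof of part 2

For a vector $v$ and a covector $\phi$, define the $(n,n)$-form
$$P_a(v,\phi)=\Big(\sqrt{-1}\,A_{i\bar jk}{}^l\,v^k\phi_l\;dz^i\wedge d\bar z^j\Big)^n .$$
It is a polynomial of bidegree $(n,n)$ in $(v,\phi)$, and $(*)$ applies to it.

If $\phi=\langle\cdot,w\rangle$, then $P_a(v,\phi)=\det\big(A(e_i,\bar e_j,v,\bar w)\big)\,\omega^n$. When $\phi(v)=0$, equation (1) shows that this matrix annihilates $\bar w$. The polynomial $\phi(v)$ is irreducible, so
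$$P_a(v,\phi)\ \text{ is divisible by }\ \phi(v). \tag{4}$$

Suppose that $TM=E_1\oplus E_2$ holomorphically, with ranks $n_1,n_2>0$. Write $v=v_1+v_2$, $\phi=\phi_1+\phi_2$ and $t_p=\phi_p(v_p)$.

The polynomial invariants of $GL(n_1)\times GL(n_2)$ in $(v,\phi)$ form the ring $\mathbb C[t_1,t_2]$. Let $\Pi$ be the equivariant projection onto this ring. It is $\mathbb C[t_1,t_2]$-linear and preserves the degrees in each $v_p$ and each $\phi_p$. By equivariance it defines a holomorphic map from $S^nT^*M\otimes S^nTM$ to a trivial bundle. By $(*)$ and Stokes' theorem, the polynomial
$$q(t_1,t_2)=\int_M\Pi P_a$$
depends only on $[a]$. By (4), it is divisible by $t_1+t_2$.

We now compute $q$ with another representative of $[a]$. Choose a Hermitian metric for which $E_1\perp E_2$. Its Chern curvature preserves each $E_p$, and it represents $[a]$ in $H^1(M,T^*M\otimes T^*M\otimes TM)$. Hence the component of $a$ in $E_p^*\otimes E_r^*\otimes E_s$ is $\bar\partial$-exact whenever $r\neq s$. By the symmetry of $a$, it is also exact whenever $p\ne s$. Thus $[a]=[a_1+a_2]$, where $a_p$ is the component of $a$ in $S^2E_p^*\otimes E_p$.

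We have $P_{a_1+a_2}=(\alpha_1+\alpha_2)^n$, where $\alpha_p$ is a $(1,1)$-form that is bilinear in $(v_p,\phi_p)$ and has its $(1,0)$-factor in $E_p^*$. Since $\alpha_p^{n_p+1}=0$,
$$P_{a_1+a_2}=\binom n{n_1}\alpha_1^{n_1}\wedge\alpha_2^{n_2}.$$
So $q$ is a constant multiple of $t_1^{n_1}t_2^{n_2}$. As it is divisible by $t_1+t_2$, it is zero.

Finally, the functional $P\mapsto\mathbb E\,P(v,\langle\cdot,v\rangle)$ is a constant multiple of the total contraction on $S^nT^*M\otimes S^nTM$. It is $GL(n)$-invariant, so it factors through $\Pi$. Lemma 1 and $q=0$ now give $s_n(M)=0$. This contradicts part 1. $\square$

### Proof of part 3

For a covector $\phi$, let $a^\phi:T^{0,1}M\to S^2T^*M$ be the contraction of $a$ with $\phi$. Define a $(0,n)$-form $Q_a$ by
$$Q_a(\phi)(\bar y_1,\dots,\bar y_n)=\phi^2\wedge a^\phi(\bar y_1)\wedge\dots\wedge a^\phi(\bar y_n)\in\Lambda^{n+1}(S^2T^*M).$$
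It takes values in $\Lambda^{n+1}(S^2T^*M)\otimes S^{n+2}TM$, and $(*)$ applies to it. For $\phi=\langle\cdot,w\rangle$, equation (1) says that $a^\phi(\bar w)=c\phi^2$. Hence $Q_a=0$.

Let $g_0$ be a symmetric Kähler metric on $M$, with curvature $R^0$ and associated form $a_0$. By $(*)$, the form $Q_{a_0}$ is $\bar\partial$-exact. It is also parallel for $g_0$, and therefore harmonic. So $Q_{a_0}=0$.

If $a_0^\phi$ were never injective, then $P_{a_0}$ would vanish, and Lemma 1 would give $s_n(M)=0$. So at some point, $a_0^\phi$ is injective for $\phi=\langle\cdot,w\rangle_0$ and all $w$ in a nonempty open set $U$. For such $w$, the equation $Q_{a_0}=0$ says that $\phi^2$ lies in the image of $a_0^\phi$. That is, there is a vector $y$ with
$$R^0(x,\bar y,z,\bar w)=\langle x,w\rangle_0\langle z,w\rangle_0\qquad\text{for all }x,z. \tag{5}$$

Let $r$ be the rank of $M$. By the polysphere theorem [Wo], every tangent vector is tangent to a totally geodesic complex submanifold that is a Riemannian product of $r$ projective lines. Choose one tangent to some $w\in U$, and let $e_1,\dots,e_r$ be unit vectors tangent to its factors. After perturbing $w$ within their span, we may assume that $\langle e_p,w\rangle_0\ne0$ for all $p$.

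Suppose that $r\ge2$, and take $x=e_1$, $z=e_2$ in (5). The right side is nonzero. By the Kähler symmetries, the left side equals $\langle R^0(e_1,\bar w)e_2,y\rangle_0$. This vanishes because $e_1$ and $e_2$ lie in different factors of a totally geodesic product tangent to $w$. Hence $r=1$ and $M\cong\mathbb{CP}^n$. $\square$

### Proof of the corollary

Cases (a) and (b) are parts 2 and 3 of Theorem B.

In (c), quadrics are covered by (b). A hypersurface of degree $d$ with hyperplane class $h$ has total Segre class $(1-dh)(1-h)^{-n-2}$. Hence
$$s_n(M)=d\binom{2n}{n-1}\Big(\frac{2n+1}{n}-d\Big),$$
which is negative for $d\ge3$.

In the remaining cases all Chern numbers vanish. For (d) this is Bott's theorem [Bo]. In (e), $TM$ is smoothly trivial as a complex vector bundle.

For (f), write $M=G/L$ with $G$ a connected complex Lie group, and let $P$ be the normalizer of the identity component of $L$. By the normalizer theorem of Borel–Remmert and Tits [BR], $G/P$ is a flag manifold. The bundle $TM=G\times_L(\mathfrak g/\mathfrak l)$ is the pullback of $G\times_P(\mathfrak g/\mathfrak l)$. So the Chern numbers vanish unless $\dim G/P=n$. In that case $M$ covers the simply connected manifold $G/P$, and thus equals it.

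Case (g) follows from the deformation invariance of Chern numbers. $\square$

## 5. Proof of Theorem C

We use Demailly's holomorphic Morse inequality [De]. If $L$ is a Hermitian line bundle on a compact complex manifold of dimension $m$, with first Chern form $\zeta$, then
$$\operatorname{vol}(L)\le\int_{\{\zeta>0\}}\zeta^m. \tag{6}$$

### Proof of part 1

The conformally balanced condition says that $\eta=\partial u$ with $u$ real. Then
$$\widehat\Gamma^k_{ik}=\partial_i\log\det g-\tfrac12\eta_i=\partial_i\log(e^{-u/2}\det g).$$
Thus $\theta=\sqrt{-1}\operatorname{tr}\Omega^{1,1}$ is the curvature form of the Hermitian metric $e^{-u/2}\det g$ on $K_M^{-1}$. In particular it is real and closed.

Take the Gaussian average of $A(v,\bar v,v,\bar v)=c|v|^4$ and use the symmetry of $A$. This gives
$$\operatorname{tr}_\omega\theta=\sum_{i,k}A(e_i,\bar e_i,e_k,\bar e_k)=n\lambda,\qquad \lambda=\frac{(n+1)c}{2}.$$
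Where $\theta>0$, the arithmetic–geometric mean inequality gives $\theta^n\le\lambda^n\omega^n$, with equality only where $\theta=\lambda\omega$. By (6) and Theorem A,
$$\operatorname{vol}(K_M^{-1})\le\int_{\{\theta>0\}}\Big(\frac\theta{2\pi}\Big)^n\le\int_M\Big(\frac{\lambda\omega}{2\pi}\Big)^n=(n+1)^n\binom{2n}n^{-1}s_n(M).$$

If equality holds, then $\theta=\lambda\omega$ almost everywhere, and hence everywhere. So $\omega$ is closed. A compact Kähler manifold of constant positive holomorphic sectional curvature is $\mathbb{CP}^n$ with a Fubini–Study metric.

Conversely, $\mathbb{CP}^n$ has $\operatorname{vol}(K^{-1})=(n+1)^n$ and $s_n=\binom{2n}n$, so equality holds there. $\square$

Part 2 rests on an inequality in the opposite direction.

**Lemma 3.** *If $M$ is a Kähler–Einstein Fano manifold with nef tangent bundle, then*
$$s_n(M)\le\binom{2n}n\frac{c_1(M)^n}{(n+1)^n}.$$

*Proof.* Let $\omega_0$ be Kähler with $\operatorname{Ric}\omega_0=\omega_0$, and let $R^0$ be its curvature. We use Tian's extension $0\to\mathcal O\to\mathcal E\to TM\to0$ from [Ti]. It is the orthogonal sum $\mathcal O\oplus TM$ with holomorphic structure
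$$\bar\partial_{\bar x}(f,v)=\big(\bar xf+(n+1)^{-1/2}\langle v,x\rangle_0,\ \bar\partial_{\bar x}v\big).$$
The extension form is parallel. So for $e=(f,v)$, the Gauss–Codazzi equations give the curvature
$$\langle\Theta(x,\bar x)e,e\rangle=R^0(x,\bar x,v,\bar v)+\frac{|x|_0^2|f|^2-|\langle v,x\rangle_0|^2}{n+1}.$$
For a unit vector $e$, the form $\theta_e=\sqrt{-1}\langle\Theta e,e\rangle$ therefore has $\omega_0$-trace $n/(n+1)$. Hence $\theta_e^n\le(n+1)^{-n}\omega_0^n$ whenever $\theta_e>0$.

Let $X$ be the bundle of lines in $\mathcal E^*$. It has dimension $2n$. Let $\zeta$ be the first Chern form of $\mathcal O_X(1)$. In the vertical–horizontal splitting at the point determined by $e$,
$$\zeta=\omega_{\rm fib}+\theta_e/2\pi,$$
where $\omega_{\rm fib}$ is the Fubini–Study form of the fibre, normalized by $\int\omega_{\rm fib}^n=1$.

An extension of nef bundles is nef, and the volume of a nef line bundle on a projective manifold is its top self-intersection [La]. Since $c(\mathcal E)=c(TM)$, inequality (6) gives
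$$s_n(M)=\int_X\zeta^{2n}\le\binom{2n}n\int_{\{\theta_e>0\}}\omega_{\rm fib}^n\wedge\Big(\frac{\theta_e}{2\pi}\Big)^n\le\binom{2n}n\frac{c_1(M)^n}{(n+1)^n}.\qquad\square$$

### Proof of part 2

By case (f) of the corollary, $M$ is a flag manifold. Its tangent bundle is globally generated, hence nef, and it is Kähler–Einstein Fano [Be, Ch. 8]. Since $\operatorname{vol}(K_M^{-1})=c_1(M)^n$, Lemma 3 forces equality in part 1. $\square$

## 6. Proof of Theorem D

Let $G$ be the identity component of the group of holomorphic isometries of the universal cover $\widetilde M$. It acts transitively, and it has finite index in the full group because isotropy groups are compact. After passing to a finite cover,
$$M=\Gamma\backslash G/K,$$
where $\Gamma\subset G$ is the deck group and $K$ is the stabilizer of a point $o$. The group $K$ is compact, and it is connected because $\widetilde M$ is simply connected. Let $S\subset K$ be a maximal torus, with Lie algebra $\mathfrak s$.

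**Step 1. The Lie algebra $\mathfrak g$ is semisimple, and $\mathfrak s$ is a Cartan subalgebra.**

Consider the bundle $p:Y=\Gamma\backslash G/S\to M$ with fibre $K/S$, and put $2m=\dim_{\mathbb R}Y$. Let $e$ be the Euler class of its vertical tangent bundle. Since $\chi(K/S)>0$, Theorem A gives
$$\int_Yp^*s_n\cup e=\chi(K/S)\,s_n(M)\ne0 .$$

Both $p^*TM$ and the vertical bundle are associated with the principal $S$-bundle $\Gamma\backslash G\to Y$. So the integrand is a homogeneous polynomial of degree $m$ in the degree-two characteristic classes $\kappa(\xi)$, $\xi\in\mathfrak s^*$, of that bundle. Such polynomials are spanned by $m$-th powers. Hence $\kappa(\xi)^m\ne0$ for some $\xi$.

Let $\mathfrak n$ be any $S$-invariant complement of $\mathfrak s$ in $\mathfrak g$, and extend $\xi$ by zero on $\mathfrak n$. This complement defines an invariant connection. Up to a constant, it represents $\kappa(\xi)$ by the invariant form $\xi([x,y])$ on $\mathfrak g/\mathfrak s$. That form must be nondegenerate, so
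$$\{x\in\mathfrak g:\xi([x,\mathfrak g])=0\}=\mathfrak s. \tag{7}$$

Let $\mathfrak a$ be an abelian ideal of $\mathfrak g$. An element of $\mathfrak a\cap\mathfrak s$ is both ad-nilpotent and ad-semisimple, so it is central. It is then zero, because it fixes $o$ and $G$ acts effectively and transitively. We may therefore choose $\mathfrak n\supset\mathfrak a$. Now (7) gives $\mathfrak a\subset\mathfrak s$, so $\mathfrak a=0$. Thus $\mathfrak g$ is semisimple.

Let $z\in\mathfrak g$ be dual to $\xi$ under the Killing form. By (7), the centralizer of $z$ is $\mathfrak s$. Hence $z\in\mathfrak s$ and $\mathfrak s$ is its own centralizer. It is therefore a Cartan subalgebra.

**Step 2. The sign of $c$ determines the type of the roots.**

As an $S$-module,
$$T^{1,0}_o\widetilde M=\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha .$$
The roots of $\mathfrak g_{\mathbb C}$ form the disjoint union of $\Phi$, $-\Phi$ and the roots of $\mathfrak k_{\mathbb C}$. For a root $\alpha$, the subspace $\mathfrak g\cap(\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha})$ generates a subalgebra $\mathfrak l_\alpha$. It is isomorphic to $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$, and $\alpha$ is called compact or noncompact accordingly.

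Fix $\alpha\in\Phi$, and let $S_\alpha$ be the identity component of $\ker\alpha\subset S$. Let $\Sigma$ be the component through $o$ of the fixed set of $S_\alpha$. The only roots proportional to $\alpha$ are $\pm\alpha$, so $\Sigma$ is a complex curve.

The Chern connection is $S_\alpha$-invariant, so it preserves $T\Sigma$ along $\Sigma$. Hence $\Sigma$ has constant holomorphic sectional curvature $c$. The simple algebra $\mathfrak l_\alpha$ commutes with $S_\alpha$ and acts nontrivially, hence faithfully, on $\Sigma$ by Killing fields. The Killing algebra of $\Sigma$ embeds in $\mathfrak{su}(2)$ if $c>0$, and in $\mathfrak{su}(1,1)$ if $c<0$.

So every root in $\Phi$ is compact if $c>0$, and every root in $\Phi$ is noncompact if $c<0$.

**Step 3. Conclusion.**

Suppose $c<0$. A root that is a sum of two noncompact roots is compact, so $\alpha+\beta\notin\Phi$ for all $\alpha,\beta\in\Phi$. The torsion is $S$-equivariant, so it vanishes at $o$, and hence everywhere.

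Suppose $c>0$. The roots of $\mathfrak k_{\mathbb C}$ are compact as well, so all roots are compact. Hence $G$ is compact, and $\widetilde M$ is a compact homogeneous complex manifold. The covector $\eta_o$ is $S$-invariant, and $T_o^{1,0}\widetilde M$ has no zero weight. Thus $\eta=0$, and the metric is balanced. Theorem C(2), applied to $\widetilde M$, shows that it is Kähler. $\square$

## 7. Two examples

### 7.1. Constancy cannot be weakened to positivity

The Hopf surface $(\mathbb C^2\setminus\{0\})/(z\sim2z)$ has $s_2=0$. Nevertheless, it carries a Hermitian metric with $H>0$.

Use the global frame
$$e_1=z_1\partial_1+z_2\partial_2,\qquad e_2=-\bar z_2\partial_1+\bar z_1\partial_2,$$
and give it the constant Gram matrix $\left(\begin{smallmatrix}1&\varepsilon\\ \varepsilon&1\end{smallmatrix}\right)$ with $0<\varepsilon<1/3$. On fields $x,y$ with constant coefficients in this frame, the Chern connection is
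$$\nabla_{\bar x}y=B_xy:=y_2\,j(x),\qquad \nabla_x=-B_x^*,\qquad j(x)=\bar x_1e_2-\bar x_2e_1 .$$
Put $u=B_vv$. Then $[v,\bar v]=\bar u-u$, so $R(v,\bar v)=[B_v,B_v^*]-B_u-B_u^*$. Since $j$ is antilinear and $j^2=-1$, we have $B_uv=-|v_2|^2v$. Therefore
$$R(v,\bar v,v,\bar v)=|B_v^*v|^2+|v_2|^2\big(2|v|^2-|j(v)|^2\big).$$
If $v_2\ne0$, the second term is positive because $2(1-\varepsilon)>1+\varepsilon$. If $v=e_1$, the first term is positive because $\langle B_{e_1}^*e_1,e_2\rangle=\varepsilon$.

### 7.2. The Fubini–Study metric is not infinitesimally rigid

Represent a tangent vector of $\mathbb{CP}^n$ by a pair $(x,v)$ in $\mathbb C^{n+1}$ with $|x|=1$ and $v\perp x$. Let $g_0=|v|^2$, which has $H=2$, and put
$$\gamma(v,\bar v)=\operatorname{Re}\big[(x_0v_1-x_1v_0)\,\overline{x_2v_2}\,\big],\qquad g_\varepsilon=g_0+\varepsilon\gamma .$$
The $(1,1)$-form associated with $\gamma$ is nonzero and trace-free. If it were closed it would be harmonic, which is impossible on $\mathbb{CP}^n$. So $g_\varepsilon$ fails to be Kähler already at first order.

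On a projective line, choose unitary coordinates with $x=(p,q)$ and unit tangent vector $v=(-\bar q,\bar p)$. The factor $x_0v_1-x_1v_0$ is then constant, and $x_2v_2$ is a trace-free sesquilinear form in $(p,q)$. Hence $\gamma=fg_0$ on the line, where $f$ is a first spherical harmonic.

It follows that the induced curvature of the line is $2+O(\varepsilon^2)$. Its second fundamental form is $O(\varepsilon)$ and enters the Gauss equation quadratically. Thus $H_{g_\varepsilon}=2+O(\varepsilon^2)$ in every direction. So even near the Fubini–Study metric, the remaining case of the conjecture does not follow from the linearized equation alone.
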